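\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\PiU}{\Pi_{\mathrm u,\infty}}
\newcommand{\PiF}{\Pi_{\mathrm u,\mathrm{fin}}}
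\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}

\title{\Large\bf Computing uniform Tur\'an densities below $4/27$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an algorithm that decides whether a finite family of $3$-graphs has uniform Tur\'an density less than $4/27$ and, if it does, finds the exact value. The main ingredient is a computable bound on the number of colors in an extremal palette. Consequently, all uniform Tur\'an densities below $4/27$ are algebraic, even for infinite families, and the set of uniform Tur\'an densities misses continuum many of its limit points.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $3$-uniform hypergraph ($3$-graph, for short) with $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if each set $U$ of its vertices spans at least $d\binom{|U|}{3}-\eta n^3$ edges.
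The \emph{uniform Tur\'an density} $\piu(\cF)$ of a family $\cF$ of $3$-graphs is the supremum of those $d\in[0,1]$ for which arbitrarily large $\cF$-free uniformly $(d,\eta)$-dense $3$-graphs exist for all $\eta>0$.
Forbidden $3$-graphs are always assumed to have at least one edge.
Put
\[
\PiU\coloneqq\{\piu(\cF)\colon\cF\text{ is any family}\}
\quad\text{and}\quad
\PiF\coloneqq\{\piu(\cF)\colon\cF\text{ is a finite family}\}.
\]

The problem of determining $\piu$ goes back to Erd\H{o}s and S\'os~\cite{ES82}.
The value for the $3$-graph with four vertices and three edges is $1/4$, as shown by Glebov, Kr\'al' and Volec~\cite{GKV16} and, by a different method, by Reiher, R\"odl and Schacht~\cite{RRS18}.
In~\cite{RRS18v}, the latter three authors described the $3$-graphs $F$ with $\piu(F)=0$ and deduced that all other $3$-graphs have density at least $1/27$.
Garbe, Kr\'al' and Lamaison~\cite{GKL24} gave a sufficient condition for the density to equal $1/27$, together with examples that satisfy it.
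Buci\'c, Cooper, Kr\'al', Mohr and Munh\'a Correia~\cite{BCKMM23} showed that $4/27$ is the density of each tight cycle whose length is at least $5$ and is not a multiple of $3$.
We refer to Reiher~\cite{Rei20} for a survey.

It is natural to ask whether such values can be found mechanically.
For graphs, the Erd\H{o}s--Stone--Simonovits theorem reduces the ordinary Tur\'an density to the chromatic number, and for digraphs an algorithm was found by Brown, Erd\H{o}s and Simonovits~\cite{BES85}.
In the other direction, Hatami and Norine~\cite{HN11} proved that linear inequalities between graph homomorphism densities are undecidable.
In the uniformly dense setting, the criterion of~\cite{RRS18v} can be checked in finite time, so one can decide whether $\piu(F)<1/27$.
We are not aware of an earlier algorithm that goes past this threshold, or even of one that recognizes the $3$-graphs of density exactly $1/27$.

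The known lower bounds come from finite objects called palettes (see Section~\ref{sec:palettes}).
Lamaison~\cite{Lam24} proved that $\piu(F)$ is the supremum of the bounds that palettes provide, and Lin, Sun, Wang and Zhou~\cite{LSWZ26} proved the same for all families.
Conversely, by a theorem of King, Piga, Sales and Sch\"ulke~\cite{KPSS25}, which extends a result of King, Sales and Sch\"ulke~\cite{KSS24}, the Lagrangian of any palette lies in $\PiF$.
Enumerating palettes therefore produces lower bounds that converge to $\piu(\cF)$.
It does not produce a stopping rule, since a palette with more colors might always do better.

The situation is also unclear at the level of the set of all values.
Pikhurko~\cite{Pik14} showed that the ordinary Tur\'an densities of families of $3$-graphs form a closed set, and Liu and Pikhurko~\cite{LP26} showed that this set contains intervals.
Li, Liu and Pikhurko~\cite{LLP26} proved that $\PiU$ contains an interval ending at $1$ and noted that it was not known whether $\PiU$ is closed; see also Li and Liu~\cite{LL26} for more general uniformity conditions.
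As there are only countably many palettes, the result of~\cite{LLP26} implies that some families have no extremal palette at all.

Our main result supplies the missing stopping rule below $4/27$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a finite family $\cF$ of $3$-graphs, computes the number $\min\{\piu(\cF),4/27\}$ exactly.
This number is algebraic, and the output consists of its minimal polynomial and an isolating interval.
\end{theorem}

In particular, one can decide whether a given $3$-graph has uniform Tur\'an density $1/27$.
The constant $4/27$ is the Lagrangian of each of the two-color palettes
\[
Q_1\coloneqq\bigl(\{a,b\},\{(a,a,b)\}\bigr)
\quad\text{and}\quad
Q_2\coloneqq\bigl(\{a,b\},\{(a,b,a)\}\bigr).
\]
Every family of density less than $4/27$ has a $Q_1$-colorable member and a $Q_2$-colorable member, and this is the only property that we use.

\begin{theorem}\label{thm:bounded-palette}
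There is a computable function $N\colon\N\to\N$ with the following property.
Suppose that a possibly infinite family $\cF$ has a $Q_1$-colorable member and a $Q_2$-colorable member, each with at most $k$ vertices.
Then some palette $P$ with at most $N(k)$ colors avoids $\cF$ and satisfies $\lambda(P)=\piu(\cF)$.
\end{theorem}

Thus the lower part of $\PiU$ is very different from its upper part.

\begin{corollary}\label{cor:structure}
The following statements hold.
\begin{enumerate}
\item[(i)] In the interval $[0,4/27)$, the sets $\PiU$ and $\PiF$ both coincide with the set of palette Lagrangians. In particular, they consist of algebraic numbers there.
\item[(ii)] The set $\PiU$ is not closed. In fact, continuum many of its limit points do not belong to it.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:bounded-palette} goes in three steps.
First, we show that a palette avoiding $\cF$ cannot contain a long \emph{ladder}, that is, colors $a_i$ and $b_i$ such that some ordering of $a_i,a_j,b_i$ is admissible whenever $i<j$ (Proposition~\ref{prop:palette-ladder}).
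A ladder is a one-sided version of the order property from model theory.
What remains is to bound the support of an optimal weighting of a ladder-free hypergraph (Theorem~\ref{thm:support}).

Second, we study such a weighting through its Taylor expansion.
The quadratic term turns the square root of the weighted codegree into a metric, and the light vertices split into boundedly many classes of small diameter (Lemma~\ref{lem:partition}).
The cubic term then rules out large sets of vertices on which all links are sparse (Lemma~\ref{lem:perturbation}): weight could be moved almost for free onto a single edge meeting such a set in two vertices, and the Lagrangian would increase.
It is essential that this estimate is independent of the total weight of the light vertices, which may be arbitrarily small.

Third, we apply the cubic estimate twice.
The first application shows that the heaviest vertex of each tail of the weighting carries a computable share of that tail (Lemma~\ref{lem:heavy}).
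The second, combined with Ramsey's theorem, shows that the sequence of weights stops after a computable number of terms.

The rest of the paper is arranged as follows.
Section~\ref{sec:preliminaries} collects the facts about palettes and optimal weightings that we need.
Section~\ref{sec:ladders} reduces the problem to ladder-free hypergraphs, which are analyzed in Section~\ref{sec:support}.
Section~\ref{sec:algorithm} derives the results stated above.
Section~\ref{sec:concluding-remarks} gives an application to ordinary Tur\'an densities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $[t]\coloneqq\{1,\ldots,t\}$.
A \emph{weighting} of a finite set $V$ is a nonnegative vector in $\R^V$ whose entries sum to $1$.
We also treat weightings as probability measures, so that $\bx(S)=\sum_{v\in S}x_v$.
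The weighting concentrated on $v$ is $\be_v$, and inequalities between vectors are coordinatewise.
For $c\ge1$, let $R(k;c)$ be the least $n$ such that every $c$-coloring of the edges of $K_n$ has a monochromatic $K_k$, and put $R(k;0)\coloneqq1$.

\subsection{Palettes}\label{sec:palettes}

A \emph{palette} $P=(C,A)$ consists of a finite nonempty set $C$ of colors and a set $A\subseteq C^3$ of \emph{admissible} triples.
Its \emph{Lagrangian} is
\[
\lambda(P)\coloneqq\max_{\bx}\sum_{(a,b,c)\in A}x_ax_bx_c,
\]
where $\bx$ ranges over the weightings of $C$.
For example, $\lambda(Q_1)=\lambda(Q_2)=\max_{0\le t\le1}t^2(1-t)=4/27$.

A $3$-graph $F$ is \emph{$P$-colorable} if one can order its vertices and assign a color $\phi(uv)\in C$ to each pair so that $(\phi(uv),\phi(uw),\phi(vw))\in A$ for all edges $uvw$ with $u<v<w$.
We say that $P$ \emph{avoids} $\cF$ if no member of $\cF$ is $P$-colorable.
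The palette $\rev(P)$ arises by writing each admissible triple backwards.
The palettes $P$ and $\rev(P)$ color the same $3$-graphs, as one sees by reversing the vertex order.

We use two known theorems.

\begin{theorem}[{\cite{Lam24}, \cite[Theorem~1.4]{LSWZ26}}]\label{thm:characterization}
For every family $\cF$ of $3$-graphs, $\piu(\cF)$ is the supremum of $|A|/|C|^3$ over all palettes $(C,A)$ that avoid $\cF$.
\end{theorem}

\begin{theorem}[\cite{KPSS25}]\label{thm:realization}
For every palette $P$, we have $\lambda(P)\in\PiF$.
\end{theorem}

It is convenient to restate the first of them in terms of Lagrangians.

\begin{fact}\label{fact:sup}
For every family $\cF$, we have $\piu(\cF)=\sup\{\lambda(P)\colon P\text{ avoids }\cF\}$.
\end{fact}

\begin{proof}
The uniform weighting gives $|A|/|C|^3\le\lambda(P)$, which proves one inequality.
For the other, let $P$ avoid $\cF$ and let $\bx$ be a rational weighting with common denominator $D$.
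Replace each color $c$ by $Dx_c$ copies, and admit a triple of copies if the original triple is admissible.
The new palette avoids $\cF$, and its proportion of admissible triples is $\sum_{(a,b,c)\in A}x_ax_bx_c$.
Now apply Theorem~\ref{thm:characterization} and let $\bx$ approach a maximizer.
\end{proof}

\subsection{Optimal weightings}\label{sec:optimal}

A \emph{multi-$3$-graph} $H$ on a finite set $V$ assigns a multiplicity $m_{uvw}\in\{0,1,\ldots,6\}$ to each $3$-subset $\{u,v,w\}$ of $V$.
We put $m_{uvw}\coloneqq0$ if $u,v,w$ are not distinct.
The \emph{edges} of $H$ are the sets of positive multiplicity, and
\[
\Gamma(u,w)\coloneqq\{v\in V\colon m_{uvw}>0\}.
\]
Define the symmetric trilinear form
\[
T(\mathbf p,\mathbf q,\mathbf r)\coloneqq\sum_{(u,v,w)\in V^3}m_{uvw}\,p_uq_vr_w .
\]
Its coefficients are nonnegative, and
\begin{equation}\label{eq:crude}
|T(\mathbf p,\mathbf q,\mathbf r)|\le6\,\|\mathbf p\|_1\|\mathbf q\|_1\|\mathbf r\|_1.
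\end{equation}
The \emph{Lagrangian} $\lambda(H)$ is the maximum of $T(\bx,\bx,\bx)$ over all weightings $\bx$ of $V$.
A $3$-graph is viewed as a multi-$3$-graph with multiplicities $0$ and $1$, so that a single edge has Lagrangian $2/9$.

The next lemma records the standard optimality conditions, which go back to Motzkin and Straus~\cite{MS65} and Frankl and R\"odl~\cite{FR84}.

\begin{lemma}\label{lem:optimality}
Let $\bx$ be a weighting that attains $\lambda(H)$ and has the smallest support among all such weightings.
Suppose that $\supp\bx=V$.
\begin{enumerate}
\item[(i)] The formula $\|\bh\|^2\coloneqq-\frac12T(\bx,\bh,\bh)$ defines a seminorm on the space of vectors $\bh\in\R^V$ with zero sum.
\item[(ii)] If $\bh$ has zero sum and $\bx+\bh\ge0$, then $T(\bh,\bh,\bh)\le6\|\bh\|^2$.
\item[(iii)] The number $M(u,v)\coloneqq\sum_wm_{uvw}x_w$ equals $\|\be_u-\be_v\|^2$, and it is positive if $u\ne v$.
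\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bh$ have zero sum.
As $\bx$ has full support, $\bx+\varepsilon\bh$ is a weighting for all small $\varepsilon$ of either sign.
Hence $T(\bx,\bx,\bh)=0$ and $T(\bx,\bh,\bh)\le0$, which gives~(i).
Moreover,
\begin{equation}\label{eq:taylor}
T(\bx+\bh,\bx+\bh,\bx+\bh)=\lambda(H)-6\|\bh\|^2+T(\bh,\bh,\bh),
\end{equation}
which gives~(ii).
The identity in~(iii) holds because $T(\bx,\be_u,\be_u)=0$ for all $u$.
If $M(u,v)=0$ for some $u\ne v$, take $\bh=x_u(\be_v-\be_u)$.
The last two terms of Equation~\eqref{eq:taylor} vanish, so $\bx+\bh$ is an optimal weighting with smaller support, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ladders in palettes}
\label{sec:ladders}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we translate the hypothesis of Theorem~\ref{thm:bounded-palette} into a forbidden configuration.

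\begin{definition}\label{def:ladder}
A \emph{ladder of length $k$} in a multi-$3$-graph consists of vertices $a_1,\ldots,a_k$ and $b_1,\ldots,b_{k-1}$, not necessarily distinct, such that $\{a_i,a_j,b_i\}$ is an edge whenever $1\le i<j\le k$.
Equivalently, $a_{i+1},\ldots,a_k\in\Gamma(a_i,b_i)$ for each $i\in[k-1]$.
\end{definition}

Call a palette $P$ \emph{loopless} if each admissible triple has three distinct colors.
In this case, let $H_P$ be the multi-$3$-graph on the color set in which the multiplicity of a $3$-set is the number of its admissible orderings.
The palette polynomial of $P$ is $T(\bx,\bx,\bx)/6$, and so $\lambda(P)=\lambda(H_P)/6$.

A ladder can imitate a repeated color, because the color of a pair is allowed to depend on one of its two vertices.
Labelings of a similar kind appear in the work of Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY25} on layered $3$-graphs.

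\begin{proposition}\label{prop:palette-ladder}
Let $F_1$ be $Q_1$-colorable and let $F_2$ be $Q_2$-colorable, where both $3$-graphs have at most $k$ vertices.
If a palette $P$ avoids $\{F_1,F_2\}$, then $P$ is loopless and $H_P$ has no ladder of length $R(k;6)$.
\end{proposition}

\begin{proof}
Suppose that $P$ admits a triple of the form $(c,c,d)$, $(d,c,c)$ or $(c,d,c)$, where possibly $c=d$.
Substituting $c$ for $a$ and $d$ for $b$ shows that $F_1$ is $P$-colorable, $F_1$ is $\rev(P)$-colorable or $F_2$ is $P$-colorable, respectively.
Hence $P$ is loopless.

Now suppose that $H_P$ has a ladder of length $R(k;6)$.
For each pair $i<j$, record one of the six orderings of $(a_i,a_j,b_i)$ that is admissible.
By Ramsey's theorem, there is a ladder of length $k$ on which the recorded ordering is always the same.
After replacing $P$ by $\rev(P)$ if necessary, one of the triples
\[
(a_i,a_j,b_i),\qquad(a_j,a_i,b_i),\qquad(a_i,b_i,a_j)
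\]
is admissible for all $1\le i<j\le k$.
We start from a $Q_1$-coloring of $F_1$ in the first two cases and from a $Q_2$-coloring of $F_2$ in the third.
Identify the ordered vertex set with an initial segment of $[k]$, and write $\bar v\coloneqq k+1-v$.
Recolor each pair $u<v$ according to the following table, whose last column shows the resulting pattern on an edge $u<v<w$.
\[
\begin{array}{c|c|c|c}
\text{case}&\text{old color }a&\text{old color }b&\text{pattern on }uvw\\ \hline
1&a_v&b_u&(a_v,a_w,b_v)\\
2&a_{\bar v}&b_{\bar v}&(a_{\bar v},a_{\bar w},b_{\bar w})\\
3&a_u&b_u&(a_u,b_u,a_v)
\end{array}
\]
Only $b_1,\ldots,b_{k-1}$ are used, and in each case the pattern is admissible.
Thus $F_1$ or $F_2$ is $P$-colorable, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The support of an optimal weighting}
\label{sec:support}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

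This section proves the following theorem, which is the core of the paper.

\begin{theorem}\label{thm:support}
There is a computable function $N_0\colon\N\to\N$ such that, for every $k\ge2$, the Lagrangian of every multi-$3$-graph with no ladder of length $k$ is attained by a weighting supported on at most $N_0(k)$ vertices.
\end{theorem}

Fix $k$ and a multi-$3$-graph $H$ with no ladder of length $k$, and choose an optimal weighting $\bx$ of smallest support.
Deleting the vertices of weight zero, we may assume that Lemma~\ref{lem:optimality} applies, and we keep its notation.
Label the vertices so that $V=[n]$ and $x_1\ge\cdots\ge x_n>0$.
For $0\le i<n$, the \emph{$i$th tail} is $\{i+1,\ldots,n\}$, and its weight is
\[
r_i\coloneqq x_{i+1}+\cdots+x_n.
\]
For integers $i\ge0$ and for $\kappa\in(0,1]$, define
\begin{equation}\label{eq:constants}
q_i\coloneqq i+R(k;i)
\quad\text{and}\quad
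\eta(i,\kappa)\coloneqq\frac{\kappa^2}{2^{29}\,q_i\,7^{q_i}}.
\end{equation}
These numbers do not depend on $H$.
Our aim is to bound $n$.

\subsection{Partitioning a tail}

Two vertices can be far apart, on the scale of a tail, only if they form an edge with a vertex outside that tail.
This limits the number of mutually distant vertices.

\begin{lemma}\label{lem:partition}
For each $0\le i<n$, there is a partition of $V$ into at most $q_i$ classes such that each class $W$ with $|W|\ge2$ lies in the $i$th tail and satisfies $M(u,v)\le24r_i$ for all $u,v\in W$.
\end{lemma}

\begin{proof}
Let $Z$ be a maximal subset of the tail in which all distinct $u,v$ satisfy $M(u,v)>6r_i$.
The tail contributes at most $6r_i$ to $M(u,v)$, so each such pair forms an edge with some $b\in[i]$.
Color the pair by one such $b$.
A monochromatic $K_k$ would be a ladder with $b_1=\cdots=b_{k-1}$.
Hence $|Z|\le R(k;i)$.

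By maximality, each vertex $u$ of the tail can be assigned to some $z\in Z$ with $M(u,z)\le6r_i$.
By Lemma~\ref{lem:optimality}, $\sqrt M$ satisfies the triangle inequality.
Thus $M(u,v)\le24r_i$ if $u$ and $v$ are assigned to the same vertex.
These classes and the singletons $\{1\},\ldots,\{i\}$ form the required partition.
\end{proof}

\subsection{A cubic perturbation}

The next lemma involves two weightings.
The first, $\mu$, describes vertices from which we can afford to remove weight.
The second, $\nu$, is used only to select a vertex and need not be comparable to $\bx$.

\begin{lemma}\label{lem:perturbation}
Let $0\le i<n$ and $\kappa\in(0,1]$, and let $\mu$ and $\nu$ be weightings of $V$ such that
\begin{enumerate}
\item[(a)] $\kappa r_i\,\mu\le\bx$;
\item[(b)] $\mu(\Gamma(a,b))\le1/8$ for all $a\in\supp\mu\cup\supp\nu$ and $b\in V$;
\item[(c)] $\nu(\Gamma(a,b))\le\eta(i,\kappa)$ for all $a\in\supp\mu$ and $b\in V$.
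\end{enumerate}
Then $\sum_{v\in V}\mu(v)\nu(v)>1/2$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails.
Write $q\coloneqq q_i$, $r\coloneqq r_i$ and $\eta\coloneqq\eta(i,\kappa)$, and set
\[
\beta\coloneqq2^{-18}\kappa^2
\quad\text{and}\quad
\theta\coloneqq\beta/64=2^{-24}\kappa^2.
\]
Let $W_1,W_2,\ldots$ be the classes from Lemma~\ref{lem:partition}, ordered so that their weights $t_j\coloneqq\bx(W_j)$ are non-increasing.

We first select an edge.
Sample $u$ from $\mu$ and $v$ from $\nu$ independently, and let $\cE_j$ be the event that $\Gamma(u,v)$ meets $W_j$.
With probability at least $1/2$ we have $u\ne v$, and then some $\cE_j$ occurs by Lemma~\ref{lem:optimality}(iii).
The numbers $\delta_j\coloneqq7^{j-q}/3$, for $j\in[q]$, sum to less than $1/2$.
So there is a least $j$ with $\Pr(\cE_j)>\delta_j$.
For this $j$,
\[
\sum_{l<j}\Pr(\cE_l)\le\sum_{l<j}\delta_l\le\frac{\delta_j}{6}.
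\]
Put $\rho\coloneqq\theta t_j$, and let $\cB$ be the event that $M(u,v)>\rho$.
If no $\cE_l$ with $l<j$ occurs, then $M(u,v)$ equals
\[
M'\coloneqq\sum_{l\ge j}\sum_{w\in W_l}m_{uvw}x_w.
\]
By~(c), the expectation of $m_{uvw}$ is at most $6\eta$ for each $w$, so that $\mathbb E M'\le6\eta qt_j$.
Markov's inequality and Equation~\eqref{eq:constants} give
\[
\Pr(M'>\rho)\le\frac{6\eta q}{\theta}=\frac{3}{16}\,7^{-q}\le\frac{\delta_j}{6}.
\]
Therefore $\Pr(\cB)\le\delta_j/3$.

Call $v$ \emph{remote} if $\mu(\{d\colon M(d,v)>\rho\})>1/2$.
The probability that $v$ is remote is at most $2\Pr(\cB)$.
Since $3\Pr(\cB)\le\delta_j<\Pr(\cE_j)$, we can fix $u\in\supp\mu$, $v\in\supp\nu$ and $w\in W_j$ such that $\{u,v,w\}$ is an edge, $M(u,v)\le\rho$, and $v$ is not remote.

We next construct two directions in which to move $\bx$.
Let
\[
D\coloneqq\{d\in V\colon M(d,v)\le\rho\}\setminus\bigl(\Gamma(u,w)\cup\Gamma(v,w)\bigr).
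\]
By~(b), we have $\mu(D)\ge1/2-1/8-1/8=1/4$.
Let $\mu'$ be $\mu$ conditioned on $D$, and let $\omega$ be $\bx$ conditioned on $W_j$.
With $\sigma\coloneqq\kappa r/16$, condition~(a) gives
\begin{equation}\label{eq:domination}
4\sigma\mu'\le\bx
\quad\text{and}\quad
t_j\omega\le\bx.
\end{equation}
Define
\[
\bh_1\coloneqq\be_u+\be_v-2\mu'
\quad\text{and}\quad
\bh_2\coloneqq\be_w-\omega.
\]
Every vertex $d$ of $D\cup\{u,v\}$ satisfies $\|\be_d-\be_v\|\le\sqrt\rho$.
Hence $M\le4\rho$ on all pairs from this set, and
\begin{equation}\label{eq:h1-norm}
\|\bh_1\|\le\|\be_u-\be_v\|+2\|\be_v-\mu'\|\le3\sqrt\rho.
\end{equation}

By the choice of $D$, we have $T(\be_u+\be_v,\mu',\be_w)=0$, and therefore
\[
T(\bh_1,\bh_1,\be_w)=2m_{uvw}+4T(\mu',\mu',\be_w)\ge2.
\]
On the other hand, $\|\bh_1\|_1\le4$, and Equation~\eqref{eq:domination} yields
\[
|T(\bh_1,\bh_1,\omega)|\le\frac1{t_j}\,T(|\bh_1|,|\bh_1|,\bx)\le\frac{16\cdot4\rho}{t_j}=\beta\le1,
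\]
where $|\bh_1|$ is the vector of absolute values.
Consequently,
\begin{equation}\label{eq:gain}
T(\bh_1,\bh_1,\bh_2)\ge1.
\end{equation}
In particular, $\bh_2\ne0$, so $W_j$ is not a singleton.
Lemma~\ref{lem:partition} and the convexity of the seminorm now give
\begin{equation}\label{eq:h2-norm}
t_j\le r
\quad\text{and}\quad
\|\bh_2\|^2\le24r.
\end{equation}

We also need a lower bound on $T(\bh_1,\bh_1,\bh_1)$.
Expand it and discard the nonnegative terms.
By Equation~\eqref{eq:domination}, we have $T(\be_u,\be_v,\mu')\le M(u,v)/(4\sigma)\le\rho/(4\sigma)$ and $T(\mu',\mu',\mu')\le T(\bx,\mu',\mu')/(4\sigma)\le\rho/\sigma$.
Thus
\begin{equation}\label{eq:h1-cubic}
T(\bh_1,\bh_1,\bh_1)\ge-12\,T(\be_u,\be_v,\mu')-8\,T(\mu',\mu',\mu')\ge-\frac{11\rho}{\sigma}.
\end{equation}

Finally, put $\tau\coloneqq\beta t_j$ and $\bh\coloneqq\sigma\bh_1+\tau\bh_2$.
This vector has zero sum, and $\bx+\bh\ge0$ because $2\sigma\mu'\le\bx/2$ and $\tau\omega\le\bx/2$.
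Equations~\eqref{eq:crude}, \eqref{eq:gain} and~\eqref{eq:h1-cubic} give
\[
T(\bh,\bh,\bh)\ge3\sigma^2\tau-11\sigma^2\rho-288\sigma\tau^2-48\tau^3,
\]
while Equations~\eqref{eq:h1-norm} and~\eqref{eq:h2-norm} give
\[
6\|\bh\|^2\le12\sigma^2\|\bh_1\|^2+12\tau^2\|\bh_2\|^2\le108\sigma^2\rho+288\tau^2r.
\]
Since $\sigma,\tau\le r$, Lemma~\ref{lem:optimality}(ii) implies that
\[
3\sigma^2\tau\le119\sigma^2\rho+624\tau^2r.
\]
However, $\rho=\tau/64$ and $624\tau r\le624\beta r^2\le\kappa^2r^2/256=\sigma^2$.
The right-hand side is therefore at most $(119/64+1)\sigma^2\tau<3\sigma^2\tau$, a contradiction.
\end{proof}

\subsection{A heavy vertex in every tail}

For $i\ge0$, define $\gamma_{i,0}\coloneqq1$ and $\gamma_{i,l+1}\coloneqq\gamma_{i,l}\,\eta(i,\gamma_{i,l})$, and put $\kappa_i\coloneqq\gamma_{i,k}/2$.
The rational number $\kappa_i$ is computable from $i$ and $k$.
The greedy selection in the next proof resembles the one in the stable regularity lemma of Malliaris and Shelah~\cite{MS14}.

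\begin{lemma}\label{lem:heavy}
For each $0\le i<n$, we have $x_{i+1}\ge\kappa_ir_i$.
\end{lemma}

\begin{proof}
Let $S_0$ be the $i$th tail.
Given $S_l$, look for $a_{l+1}\in S_l$ and $b_{l+1}\in V$ such that
\[
\bx\bigl(\Gamma(a_{l+1},b_{l+1})\cap S_l\bigr)>\eta(i,\gamma_{i,l})\,\bx(S_l).
\]
If they exist, put $S_{l+1}\coloneqq\Gamma(a_{l+1},b_{l+1})\cap S_l$, and otherwise stop.
By induction, $\bx(S_l)\ge\gamma_{i,l}r_i>0$.
If $S_{k-1}$ were defined, then any of its vertices could serve as $a_k$ and complete a ladder of length $k$.
So the process stops at some $S_l$ with $l\le k-2$.

Let $\mu=\nu$ be $\bx$ conditioned on $S_l$.
The hypotheses of Lemma~\ref{lem:perturbation} hold with $\kappa=\gamma_{i,l}$, because the process has stopped and $\eta(i,\gamma_{i,l})\le1/8$.
Hence $\sum_v\mu(v)^2>1/2$, and some $v\in S_l$ has $\mu(v)>1/2$.
It follows that $x_{i+1}\ge x_v>\gamma_{i,l}r_i/2\ge\kappa_ir_i$.
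\end{proof}

\subsection{Bounding the number of vertices}

Call a finite set $S\subseteq\N$ \emph{large} if it can be written as $S'\cup S''$, where
\begin{equation}\label{eq:large}
|S'|=16k,\qquad\max S'<\min S'',\qquad
|S''|\ge\frac{2k}{\eta(i,\kappa_i)}\quad\text{for } i\coloneqq\max S'-1.
\end{equation}
Being large is a decidable property, and every infinite subset of $\N$ has a large initial segment.
Let $N_0(k)$ be the least integer such that every $4$-coloring of the $k$-subsets of $[N_0(k)]$ has a large homogeneous set.

This integer exists by the compactness argument familiar from the Paris--Harrington theorem~\cite{PH77}.
Indeed, if every initial segment of $\N$ had a coloring with no large homogeneous set, then K\H{o}nig's lemma would give such a coloring of $\N$, contrary to the infinite Ramsey theorem.
Testing $1,2,3,\ldots$ in turn computes $N_0(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:support}]
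Suppose that $n\ge N_0(k)$.
Color each $k$-set $s_1<\cdots<s_k$ of vertices by the answers to the following two questions.
\begin{enumerate}
\item Is there a vertex $b$ with $s_2,\ldots,s_k\in\Gamma(s_1,b)$?
\item Is there a vertex $b$ with $s_1,\ldots,s_{k-1}\in\Gamma(s_k,b)$?
\end{enumerate}
Let $S=S'\cup S''$ be a large homogeneous set, and let $i$ be as in Equation~\eqref{eq:large}.

Suppose that the first answer is positive on $S$, and let $a_1<\cdots<a_k$ be the first $k$ elements of $S$.
For each $l<k$, apply the first question to the $k$ consecutive elements of $S$ starting from $a_l$.
This gives $b_l$ with $a_{l+1},\ldots,a_k\in\Gamma(a_l,b_l)$, so $H$ has a ladder of length $k$.
If the second answer is positive, then the last $k$ elements of $S$, in decreasing order, give a ladder in the same way.
Hence both answers are negative.
For $a\in S$ and $b\in V$, the set $\Gamma(a,b)$ thus has at most $k-2$ elements of $S$ on either side of $a$, and so
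\begin{equation}\label{eq:sparse}
|\Gamma(a,b)\cap S|\le2k.
\end{equation}

Let $\mu$ and $\nu$ be the uniform weightings of $S'$ and $S''$.
By Lemma~\ref{lem:heavy}, each vertex of $S'$ has weight at least $x_{i+1}\ge\kappa_ir_i$.
This gives condition~(a) of Lemma~\ref{lem:perturbation} with $\kappa=\kappa_i$.
Conditions~(b) and~(c) follow from Equations~\eqref{eq:large} and~\eqref{eq:sparse}.
But $\mu$ and $\nu$ have disjoint supports, which contradicts the conclusion of that lemma.
Therefore $n<N_0(k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm and the set of densities}
\label{sec:algorithm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to palettes and deduce the results stated in the introduction.

\subsection{Extremal palettes}

\begin{proof}[Proof of Theorem~\ref{thm:bounded-palette}]
Put $N(k)\coloneqq N_0(R(k;6))$, and let $P$ be any palette that avoids $\cF$.
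By Proposition~\ref{prop:palette-ladder} and Theorem~\ref{thm:support}, $P$ is loopless and its Lagrangian is attained on at most $N(k)$ colors.
Restricting $P$ to these colors gives a palette that avoids $\cF$ and has the same Lagrangian.
Hence the supremum in Fact~\ref{fact:sup} may be taken over palettes with at most $N(k)$ colors.
Up to relabeling there are finitely many of these, and the one-color palette with no admissible triple avoids $\cF$.
So the supremum is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whether a given palette avoids $\cF$ can be checked by trying all vertex orders and pair colorings.
If $Q_1$ or $Q_2$ avoids $\cF$, then $\piu(\cF)\ge4/27$ by Fact~\ref{fact:sup}, and we output $4/27$.
Otherwise, let $k$ be the largest number of vertices in a member of $\cF$.
Compute $N(k)$ and list the palettes with at most $N(k)$ colors that avoid $\cF$.
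The Lagrangian of each is the maximum of an integer polynomial on a simplex.
By Tarski's quantifier elimination for the real field~\cite{Tar51}, these maxima are algebraic and can be computed and compared exactly.
By Theorem~\ref{thm:bounded-palette} and Fact~\ref{fact:sup}, the largest of them is $\piu(\cF)$.
We output the smaller of this number and $4/27$.
\end{proof}

\subsection{Missing limit points}

Let $X$ be the closure of the set of Lagrangians of $3$-graphs.
Pikhurko~\cite{Pik14} proved that $X$ is the set of ordinary Tur\'an densities of families of $3$-graphs.
Frankl, Peng, R\"odl and Talbot~\cite{FPRT07} proved that $5/9$ is a non-jump, which means that it is the limit of a strictly decreasing sequence in $X$.
We turn this sequence into a perfect set by a recursive construction in the spirit of~\cite{Pik14,LP26}.

\begin{lemma}\label{lem:perfect}
The set $X\cap[0,4/5]$ has cardinality continuum.
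\end{lemma}

\begin{proof}
For $y,z\in[0,1]$, put
\[
\Phi(z,y)\coloneqq\max_{0\le a\le1}\bigl(za^3+3a(1-a)^2+y(1-a)^3\bigr).
\]
Given $3$-graphs $G$ and $H$, take the disjoint union of $G$ and the blow-up of $H$ with classes of size $t$.
Add all triples with one vertex in $G$ and two in the blow-up.
The Lagrangian of the result lies between $\Phi(\lambda(G),\lambda(H))-3/t$ and $\Phi(\lambda(G),\lambda(H))$.
Since $\Phi$ is continuous, it maps $X\times X$ into $X$.
If $y<1$, then the expression being maximized has positive derivative at $a=0$.
Every maximizer is then positive, and so $\Phi(\cdot,y)$ is strictly increasing.

The expression being maximized can be written as
\begin{equation}\label{eq:convex}
a^3z+(1-a^3)f_y(a),
\quad\text{where}\quad
f_y(a)\coloneqq\frac{(1-a)\bigl(3a+y(1-a)\bigr)}{1+a+a^2}.
\end{equation}
For $y\le2/3$ we have $f_y(a)\le4/5$, because $47a^2-13a+2>0$ for all $a$.
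Hence $\Phi(z,y)\le4/5$ whenever $z\le4/5$ and $y\le2/3$.

Let $z_*\le4/5$ be the maximum of $f_{5/9}$ on $[0,1]$, and note that it is attained at some $a<1$.
Equation~\eqref{eq:convex} shows that
\[
\Phi(z_*,5/9)=z_*,\qquad
\Phi(z,5/9)>z\ \text{ for } z<z_*,\qquad
\Phi(z_*,y)>z_*\ \text{ for } y>5/9.
\]
Thus the iterates of $\Phi(\cdot,5/9)$ starting from $0$ increase to $z_*$, and $z_*\in X$.

Let $Y\coloneqq X\cap(5/9,2/3]$.
Let $Z$ consist of the numbers $g(z_*)$, where $g$ is a composition of finitely many maps $\Phi(\cdot,y)$ with $y\in Y$.
Then $Z\subseteq X\cap[0,4/5]$.
Each such $g$ is continuous and strictly increasing.
So $g(z_*)$ is the limit of the larger elements $g(\Phi(z_*,y))$ of $Z$ as $y\in Y$ tends to $5/9$.
The closure of $Z$ is therefore a nonempty perfect subset of $X\cap[0,4/5]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
If $\piu(\cF)<4/27$, then neither $Q_1$ nor $Q_2$ avoids $\cF$, by Fact~\ref{fact:sup}.
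So Theorem~\ref{thm:bounded-palette} applies for some $k$, and $\piu(\cF)$ is a palette Lagrangian.
Conversely, every palette Lagrangian lies in $\PiF\subseteq\PiU$ by Theorem~\ref{thm:realization}.
This proves~(i).

Admitting one ordering of each edge of a $3$-graph $H$ gives a palette with Lagrangian $\lambda(H)/6$.
By Theorem~\ref{thm:realization}, the closure of $\PiU$ contains $x/6$ for every $x\in X$.
By Lemma~\ref{lem:perfect}, it thus has continuum many points in $[0,2/15]$.
Since $2/15<4/27$, only countably many of them belong to $\PiU$, by~(i).
This proves~(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}
\label{sec:concluding-remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{thm:support} also applies to the ordinary Tur\'an density $\pi$.
Let $L_k$ be the $3$-graph on $2k-1$ distinct vertices $a_1,\ldots,a_k,b_1,\ldots,b_{k-1}$ whose edges are the sets $\{a_i,a_j,b_i\}$ with $i<j$.
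The generalized triangle $\{123,124,345\}$ has a homomorphism to $L_3$.
The expansion of any $k$-vertex graph, obtained by adding a new vertex to each edge, has a homomorphism to $L_k$.
Call a $3$-graph $H$ \emph{$\cF$-hom-free} if no member of $\cF$ has a homomorphism to $H$.

\begin{corollary}\label{cor:ordinary}
Suppose that some member of a family $\cF$ of $3$-graphs has a homomorphism to $L_k$.
Then $\pi(\cF)$ is the largest Lagrangian of an $\cF$-hom-free $3$-graph with at most $N_0(k)$ vertices.
In particular, $\pi(\cF)$ is algebraic, and it can be computed exactly if $\cF$ is finite.
\end{corollary}

\begin{proof}
Let $\alpha$ be this largest Lagrangian.
Blow-ups of $\cF$-hom-free $3$-graphs are $\cF$-free, so $\pi(\cF)\ge\alpha$.
Choose a finite subfamily $\cF'\subseteq\cF$ that contains the given member and has the same hom-free $3$-graphs on at most $N_0(k)$ vertices as $\cF$.
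The density of the finite family $\cF'$ is the supremum of the Lagrangians of the $\cF'$-hom-free $3$-graphs; see, for example,~\cite{Kee11}.
None of these $3$-graphs has a ladder of length $k$.
Theorem~\ref{thm:support} therefore gives $\pi(\cF)\le\pi(\cF')=\alpha$.
\end{proof}

Our results have three limitations.
First, the algorithm finds $\piu(\cF)$ whenever the hypothesis of Theorem~\ref{thm:bounded-palette} holds, but for other families it certifies only that $\piu(\cF)\ge4/27$.
It does not settle the computability of $\piu$ in general.
Second, the function $N$ is enormous, and we do not know whether a primitive recursive bound suffices.
Third, Lemma~\ref{lem:perturbation} uses that a pair is completed to an edge by a single vertex, and we do not know whether Theorem~\ref{thm:support} extends to $r$-graphs with $r\ge4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
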